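\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}[section]

\theoremstyle{remark}
\newtheorem{conclusion}[theorem]{Conclusion}

\newcommand{\forces}{\Vdash}
\newcommand{\bV}{{\bf V}}
\newcommand{\bW}{{\bf W}}
\newcommand{\bL}{{\bf L}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\PF}{{\mathbb P}_{\mathcal F}}
\newcommand{\CF}{{\mathcal C}_{\mathcal F}}
\newcommand{\con}{{\mathfrak c}}
\newcommand{\gp}{{\mathfrak p}}
\newcommand{\can}{2^{\omega}}
\newcommand{\rest}{{\restriction}}
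\newcommand{\conc}{{}^\frown\!}
\newcommand{\lh}{{\rm lh}}
\newcommand{\Fn}{{\rm Fn}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\one}{{\bf 1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[So many and no more]{So many and no more: counting the Cohen reals
added by a Souslin ccc forcing notion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct, in ZFC, a Borel $\sigma$--centered forcing notion which adds
$\aleph_1$ Cohen reals but not $\aleph_2$ of them. For
$2\leq\alpha<\omega_1$ and $\aleph_\alpha<\con$, a Souslin ccc forcing notion
adding exactly $\aleph_\alpha$ Cohen reals exists under Martin's Axiom and
does not exist in the Cohen model.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
This paper is about the number of Cohen reals that a simply definable ccc
forcing notion can add. Here {\em adding $\kappa$ Cohen reals\/} means adding
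a function $c:\kappa\longrightarrow 2$ which is generic over the ground model
for the finite partial functions from $\kappa$ to $2$.

Souslin ccc forcing notions were introduced by Judah and Shelah
\cite{JdSh:292}. Shelah \cite{Sh:480} proved that such a forcing notion adds
a Cohen real as soon as it adds an unbounded real. The Cohen and the Hechler
forcing notions do not add $\aleph_1$ Cohen reals, because among uncountably
many conditions there are always infinitely many with a common upper bound.
At the other end, the finite partial functions from $\can$ to $2$ form a
Borel ccc forcing notion adding $\con$ Cohen reals. One might expect a
dichotomy, as in the perfect set theorem, and the test question is:
\begin{quotation}
{\em Assume $\con\geq\aleph_2$. Is there a Souslin ccc forcing notion which
adds $\aleph_1$ Cohen reals but does not add $\aleph_2$ Cohen reals?}
\end{quotation}
We know this as a question of Judah from Shelah's list of problems
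\cite{Sh:666}. (We quote the question and its attribution from memory.) We
are not aware of an earlier solution.

Our first result is that the answer is positive, with no extra assumptions.
{\em There is a Borel $\sigma$--centered forcing notion, generated by one
real, which adds $\aleph_1$ Cohen reals, and no condition of which forces
that $\aleph_2$ Cohen reals are added\/} (see \ref{conclOne}).

The second result is that larger cardinals may occur as well. If
$1\leq\alpha<\omega_1$ and $\gp>\aleph_\alpha$, then some Borel
$\sigma$--centered forcing notion adds exactly $\aleph_\alpha$ Cohen reals.
With Souslin forcing notions we consistently reach every $\aleph_\alpha$ for
$1\leq\alpha<\omega_2$ (see \ref{conclTwo}).

The third result shows that for $\alpha\geq 2$ some extra assumption is
necessary. After adding Cohen reals to a model of CH, every Souslin ccc
forcing notion which adds $\aleph_2$ Cohen reals adds $\con$ of them (see
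\ref{cohenmodel}).

The closest earlier work is Shelah \cite{Sh:522}, on Borel subsets of the
plane that contain a large square $X\times X$ but no perfect square. It is
shown there that under MA, with the continuum large, $X$ may have size
$\aleph_\alpha$ for any countable $\alpha$, whereas in the Cohen model an
$\aleph_2$--square yields a perfect one. We use sets of this kind. It is easy
to attach a Cohen real to every point of such an $X$. The difficulty is that
a Borel forcing notion cannot refer to $X$, so it has $\con$ many similar
names, and many other names besides. We have to show that {\em no\/} large
family of names is generic.

For this we let a condition promise that the sum of a weight $f$ over the
generic set stays below $1$. If a finite set respects the promise for an
average of $f_0,\ldots,f_n$, then it respects the promise for one of the
$f_i$. We choose the admissible weights so that any large family of them has
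infinitely many disjoint averages lying below one admissible weight. A single
condition then forces infinitely many disjunctions, and this is impossible
for a Cohen generic.

\subsection{The content of the paper}
In Section 2 a family $\cF$ of finite sets of reals is turned into a norm and
a cone of weights on the binary tree. The cone is a variant of the positive
cone of the Banach space of Johnson and Lindenstrauss \cite{JL74}. The main
point of the section is the averaging theorem \ref{average}. In Section 3 we
define the forcing notion $\PF$, determine how many Cohen reals it adds, and
give the examples. Section 4 deals with the Cohen model, and the last section
contains two problems.

\subsection{Notation}
For the background we refer to Bartoszy\'nski and Judah \cite{BaJu95} and
Kechris \cite{Ke95}. In forcing, $p\leq q$ means that {\em $q$ is the stronger
condition}. Names carry a dot, and $\bV$ is the ground model.
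\begin{enumerate}
\item $T=2^{<\omega}$, and $\lh(t)$ is the length of $t\in T$. For a finite
set $b\subseteq\can$ we put $T_b=\{x\rest n:x\in b,\ n<\omega\}$, and we
write $T_x$ for $T_{\{x\}}$.
\item $\one_A$ is the characteristic function of $A$, and $g^+=\max\{g,0\}$.
Functions are compared pointwise. For $f:T\longrightarrow[0,\infty)$ and a
finite $s\subseteq T$ we let $f[s]=\sum_{t\in s}f(t)$.
\item A forcing notion whose conditions lie in a standard Borel space is {\em
Souslin\/} if the set of conditions, the order and the incompatibility
relation are analytic. It is {\em Borel\/} if all three are Borel.
\item $\Fn(Y,2)$ is the set of finite partial functions from $Y$ to $2$. A
forcing notion {\em adds exactly $\kappa$ Cohen reals\/} if each of its
generic extensions contains an $\Fn(\kappa,2)$--generic function over $\bV$,
and none contains an $\Fn(\kappa^+,2)$--generic function over $\bV$.
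\end{enumerate}

\section{Weights and their norms}
In this section and the next, $\cF$ is a {\em hereditary family}: a non-empty
family of finite subsets of $\can$ which is closed under taking subsets. We
call $\cF$ Borel (coanalytic, respectively) if for each $n$ the set
$\{\bar{x}\in(\can)^n:\{x_0,\ldots,x_{n-1}\}\in\cF\}$ is Borel (coanalytic,
respectively).

\subsection{The cone of weights}

\begin{definition}
\label{weights}
\begin{enumerate}
\item A function $f:T\longrightarrow[0,\infty)$ is {\em convergent\/} if for
every $x\in\can$ the limit $f^\infty(x)=\lim_n f(x\rest n)$ exists and is
finite.
\item The {\em norm\/} of a convergent function $f$ is
\[\|f\|=\max\Big\{\sup_{t\in T}f(t),\ \sup_{F\in\cF}\sum_{x\in F}
f^\infty(x)\Big\}\in[0,\infty].\]
\item A {\em weight\/} is a convergent function $f$ such that for every
$\eps>0$ there is a finite $b\subseteq\can$ with
$\|f\cdot\one_{T\setminus T_b}\|\leq\eps$. The set of all weights is denoted
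by $\CF$.
\end{enumerate}
\end{definition}

Clause (3) makes sense because $\one_{T_b}$ is convergent, with limit function
$\one_b$.

\begin{proposition}
\label{basic}
\begin{enumerate}
\item The norm is monotone, subadditive and positively homogeneous, and
$\|\one_{T_b}\|\leq|b|$.
\item $\CF$ is closed under sums and non-negative multiples. A convergent
function is a weight if it lies below a weight, or if it vanishes outside some
$T_b$.
\item Every weight has finite norm.
\item If $f_k\in\CF$ and $\sum_k\|f_k\|<\infty$, then $\sum_k f_k\in\CF$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clause (1) is immediate, and (2) follows from it. For (3), a convergent
function is bounded on each $T_b$, so $\|f\cdot\one_{T_b}\|<\infty$ by (1).
In (4) the series converges uniformly. Hence its sum is convergent, with limit
function $\sum_k f_k^\infty$, and $\|\sum_{k\geq m}f_k\|\leq\sum_{k\geq
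m}\|f_k\|$ for each $m$. So the sum differs from the weight $\sum_{k<m}f_k$
by a function whose norm tends to $0$ as $m\to\infty$.
\end{proof}

\begin{proposition}
\label{conecomplex}
If $\cF$ is Borel, then $\CF$ is a Borel subset of $[0,\infty)^T$. If $\cF$ is
coanalytic, then $\CF$ is analytic.
\end{proposition}

\begin{proof}
Let $\cC$ consist of those $f\in[0,\infty)^T$ such that for every $\eps>0$
there is a finite $b$ with $f\leq\eps$ outside $T_b$. For fixed $\eps$ and
$k$, the set of $(f,x_0,\ldots,x_{k-1})$ such that $f\leq\eps$ outside
$T_{\{x_0,\ldots,x_{k-1}\}}$ is closed. Its projection along the compact space
$(\can)^k$ is closed too. Thus $\cC$ is Borel.

For $f\in\cC$ the set $S_f=\{x:\limsup_n f(x\rest n)>0\}$ is countable. By the
Lusin--Novikov theorem \cite[18.10]{Ke95} there are Borel functions
$x_i:\cC\longrightarrow\can$ with $S_f\subseteq\{x_i(f):i<\omega\}$. Along the
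branches outside $S_f$ the function $f$ tends to $0$. As $\cF$ is hereditary,
it follows that $f\in\CF$ if and only if
\begin{itemize}
\item $f\in\cC$, and $f$ has a finite limit along each $x_i(f)$, and
\item for every rational $\eps>0$ there is $k$ such that every finite set
\[F\subseteq\{x_i(f):i<\omega\}\setminus\{x_i(f):i<k\}\]
satisfies $F\notin\cF$ or $\sum_{x\in F}f^\infty(x)\leq\eps$.
\end{itemize}
All quantifiers here can be taken over fixed countable sets, and $\cF$ occurs
only through ``$F\notin\cF$''. Both assertions follow.
\end{proof}

\subsection{Thick sets}

\begin{definition}
\begin{enumerate}
\item A set $H\subseteq\can$ is {\em homogeneous\/} if all its finite subsets
belong to $\cF$. The homogeneous sets form a non-empty closed subspace
$\Hom(\cF)$ of the compact product space $\{0,1\}^{\can}$. For $x\in\can$, let
$E_x$ be the clopen set $\{H\in\Hom(\cF):x\in H\}$.
\item A set $Y\subseteq\can$ is {\em thick\/} if there are a Radon probability
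measure $\mu$ on $\Hom(\cF)$ and $\eps>0$ such that $\mu(E_x)\geq\eps$ for all
$x\in Y$.
\end{enumerate}
\end{definition}

When we speak of homogeneous sets in a generic extension, $\cF$ is still the
family from $\bV$. So such sets consist of old reals.

\begin{proposition}
\label{thick}
\begin{enumerate}
\item Homogeneous sets are thick.
\item If $Y$ is thick and $f\in\CF$, then $\sum_{x\in Y}f^\infty(x)<\infty$.
\item If there is a thick set of regular uncountable size $\lambda$, then some
ccc extension contains a homogeneous set of size $\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1)\quad Take a point mass.

\noindent(2)\quad Let $\mu,\eps$ witness that $Y$ is thick. For every finite
$a\subseteq Y$,
\[\eps\sum_{x\in a}f^\infty(x)\leq\int\sum_{x\in a\cap H}f^\infty(x)\,
d\mu(H)\leq\|f\|.\]

\noindent(3)\quad Let $\mu$ witness that $Y$ is thick, where $|Y|=\lambda$.
Force with the measure algebra of $\mu$, and let $\dot{H}$ name the set of
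those $x\in Y$ for which the class of $E_x$ is in the generic filter. If $F$
is a finite subset of this set, then $\bigcap_{x\in F}E_x\neq\emptyset$, so
$F\in\cF$. Suppose it is forced that $|\dot{H}|<\lambda$. By the ccc and the
regularity of $\lambda$, some $x\in Y$ is then forced to be outside $\dot{H}$.
This contradicts $\mu(E_x)>0$.
\end{proof}

The next lemma is an instance of the separation argument behind Kelley's
criterion \cite{Ke59} and Pt\'ak's lemma on convex means \cite{Pt63}.

\begin{lemma}
\label{means}
Assume that there is no thick set of size $\lambda$. Let $\langle
a_\xi:\xi\in B\rangle$, $|B|=\lambda$, be pairwise disjoint subsets of $\can$,
each of size at most $d$, where $1\leq d<\omega$. Then for every $\eps>0$
there are a finite $A\subseteq B$ and reals $\gamma_\xi\geq0$ (for $\xi\in A$)
with sum $1$ such that
\[(\forall F\in\cF)\Big(\sum_{\xi\in A}\gamma_\xi\,|F\cap
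a_\xi|\leq\eps\Big).\]
\end{lemma}

\begin{proof}
The functions $\varphi_\xi(H)=|H\cap a_\xi|$ are continuous on $\Hom(\cF)$.
Suppose the conclusion fails. Since $\cF\subseteq\Hom(\cF)$, their convex hull
$K$ is disjoint from the open convex set
\[U=\{\varphi\in C(\Hom(\cF)):\max\varphi<\eps\}.\]
By the Hahn--Banach theorem there are a continuous linear functional $\ell$
and a real $\delta$ with $\ell<\delta$ on $U$ and $\ell\geq\delta$ on $K$. All
non-positive functions belong to $U$, so $\ell$ is positive. It is not zero,
so we may normalize it to have $\ell(1)=1$. The constants below $\eps$ belong
to $U$, and hence $\delta\geq\eps$.

Let $\mu$ be the Radon probability measure representing $\ell$. Then
$\sum_{x\in a_\xi}\mu(E_x)=\ell(\varphi_\xi)\geq\eps$, so each $a_\xi$
contains a point $x_\xi$ with $\mu(E_{x_\xi})\geq\eps/d$. These points form a
thick set of size $\lambda$, a contradiction.
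\end{proof}

\subsection{Averaging}

\begin{theorem}
\label{average}
Assume that $\lambda$ is regular and uncountable, and that there is no thick
set of size $\lambda$. Let $\langle f_\xi:\xi<\lambda\rangle$ be weights. Then
there are a weight $f$, pairwise disjoint finite sets $A_k\subseteq\lambda$,
and convex combinations $g_k$ of $\langle f_\xi:\xi\in A_k\rangle$, such that
$g_k\leq f$ for all $k<\omega$.
\end{theorem}

\begin{proof}
Call $\zeta<\lambda$ {\em $\eps$--good\/} if for every finite
$Z\subseteq\lambda$ there is a convex combination $g$ of finitely many
$f_\xi$, with indices $\xi\notin Z$, such that $\|(g-f_\zeta)^+\|\leq3\eps$.

\begin{claim}
\label{clgood}
For each $\eps>0$, every $B\subseteq\lambda$ of size $\lambda$ contains an
$\eps$--good ordinal.
\end{claim}

\begin{proof}[Proof of the claim]
For $\xi\in B$ choose a finite non-empty $b_\xi\subseteq\can$ such that the
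function $h_\xi=f_\xi\cdot\one_{T\setminus T_{b_\xi}}$ has norm at most
$\eps$. Then choose $N_\xi$ such that
\[|f_\xi(x\rest n)-f_\xi(x\rest N_\xi)|\leq\frac{\eps}{3|b_\xi|}\qquad
\mbox{for all }x\in b_\xi\mbox{ and }n\geq N_\xi.\]
Passing to a subset of $B$ of size $\lambda$, we may assume that
\begin{itemize}
\item $|b_\xi|=d$, $N_\xi=N$ and $f_\xi\leq M$, for fixed integers $d,N$ and
$M\geq1$,
\item $|f_\xi(t)-f_\zeta(t)|\leq\eps/(3d)$ whenever $\xi,\zeta\in B$ and
$\lh(t)\leq N$,
\item $\langle b_\xi:\xi\in B\rangle$ is a $\Delta$--system with root $r$.
\end{itemize}
It follows that for all $\xi,\zeta\in B$,
\begin{enumerate}
\item[$(*)_1$] $|f_\xi(t)-f_\zeta(t)|\leq\eps/d$ for every $t\in
T_{b_\xi}\cap T_{b_\zeta}$.
\end{enumerate}
(If $\lh(t)>N$, compare both values with the values at $t\rest N$.)

Choose $\zeta\in B$ such that for every $n$ the set
\[B_n=\{\xi\in B:T_{b_\xi}\cap2^{\leq n}=T_{b_\zeta}\cap2^{\leq n}\}\]
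has size $\lambda$. This is possible: for each $n$ we are dividing $B$ into
finitely many classes, and the union of all the classes of size less than
$\lambda$ has size less than $\lambda$. We show that $\zeta$ is $\eps$--good.

For $\xi\in B\setminus\{\zeta\}$ let $u_\xi$ be the characteristic function of
$T_{b_\xi}\setminus T_{b_\zeta}$. It is convergent and
$u_\xi^\infty=\one_{b_\xi\setminus r}$. By $(*)_1$,
\begin{enumerate}
\item[$(*)_2$] $f_\xi\leq f_\zeta+\frac{\eps}{d}\one_{T_{b_\zeta}}+Mu_\xi+
h_\xi$.
\end{enumerate}
Let a finite $Z\subseteq\lambda$ be given. We may assume $\zeta\in Z$. Fix an
integer $m\geq M/\eps$. By induction on $j<m$ we choose a finite
$D_j\subseteq B\setminus Z$ and a convex combination $v_j$ of $\langle
u_\xi:\xi\in D_j\rangle$ so that
\begin{enumerate}
\item[(a)] $\sum_{x\in F}v_j^\infty(x)\leq\eps/M$ for all $F\in\cF$,
\item[(b)] $v_j$ and $v_i$ have disjoint supports for $i<j$.
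\end{enumerate}
At step $j$, take $n$ so large that $x\rest n\notin T_{b_\zeta}$ whenever
$x\in b_\xi\setminus r$ and $\xi\in\bigcup_{i<j}D_i$. Apply \ref{means} to
$\langle b_\xi\setminus r:\xi\in B_n\setminus Z\rangle$ to get $D_j\subseteq
B_n\setminus Z$ and $v_j$ satisfying (a). To check (b), suppose $v_j(t)>0$.
Since $D_j\subseteq B_n$, we have $\lh(t)>n$ and $t\rest n\in T_{b_\zeta}$. If
also $v_i(t)>0$ with $i<j$, then $t$ is an initial segment of some $x\in
b_\xi\setminus r$ with $\xi\in D_i$. This contradicts the choice of $n$.

Let $v=\frac1m\sum_{j<m}v_j$. By (b) we have $v\leq1/m\leq\eps/M$, and
together with (a) this gives $\|v\|\leq\eps/M$. Write
$v=\sum_\xi\gamma_\xi u_\xi$ as a convex combination with indices in
$\bigcup_{j<m}D_j$, and put $g=\sum_\xi\gamma_\xi f_\xi$. By $(*)_2$ and
\ref{basic}(1),
\[\|(g-f_\zeta)^+\|\leq\frac{\eps}{d}\|\one_{T_{b_\zeta}}\|+M\|v\|+
\sum_\xi\gamma_\xi\|h_\xi\|\leq3\eps.\qedhere\]
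\end{proof}

By \ref{clgood}, for each $k$ fewer than $\lambda$ ordinals fail to be
$2^{-k}$--good. So some $\zeta$ is $2^{-k}$--good for all $k$. Choose
inductively pairwise disjoint finite sets $A_k$ and convex combinations $g_k$
of $\langle f_\xi:\xi\in A_k\rangle$ with
$\|(g_k-f_\zeta)^+\|\leq3\cdot2^{-k}$. Each $(g_k-f_\zeta)^+$ is convergent
and lies below $g_k$, so it is a weight. By \ref{basic}(4),
\[f=f_\zeta+\sum_{k<\omega}(g_k-f_\zeta)^+\]
is a weight, and $g_k\leq f$ for all $k$.
\end{proof}

\section{Forcing with weights}

\subsection{The forcing notion and its complexity}

\begin{definition}
The forcing notion $\PF$ is defined as follows.
\smallskip

\noindent{\bf A condition} is a pair $p=(s^p,\Phi^p)$ of finite sets
$s^p\subseteq T$ and $\Phi^p\subseteq\CF$ such that $f[s^p]<1$ for all
$f\in\Phi^p$.
\smallskip

\noindent{\bf The order:}\quad $p\leq q$ if and only if $s^p\subseteq s^q$ and
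$\Phi^p\subseteq\Phi^q$.
\smallskip

\noindent We let $\dot{W}$ be a name for the union of the sets $s^p$, for $p$
in the generic filter.
\end{definition}

\begin{proposition}
\label{forcingbasic}
\begin{enumerate}
\item $\PF$ is $\sigma$--centered.
\item If $\cF$ is Borel, then $\PF$ is Borel. If $\cF$ is coanalytic, then
$\PF$ is Souslin.
\item If $G\subseteq\PF$ is generic over $\bV$, then
$\bV[G]=\bV[\dot{W}^G]$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1)\quad Finitely many conditions with the same first coordinate have a common
upper bound.

\noindent(2)\quad Conditions $p,q$ are compatible if and only if $f[s^p\cup
s^q]<1$ for all $f\in\Phi^p\cup\Phi^q$. Thus the order and incompatibility are
relatively Borel on $\PF\times\PF$, and we apply \ref{conecomplex}.

\noindent(3)\quad Let $W=\dot{W}^G$. We claim that $p\in G$ if and only if
$s^p\subseteq W$ and $f[s]<1$ for all $f\in\Phi^p$ and all finite $s\subseteq
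W$. Members of $G$ have this property because $G$ is directed. Conversely,
let $p$ have it. Each member of $G$ has an extension $q\in G$ with
$s^p\subseteq s^q$, and then $(s^q,\Phi^q\cup\Phi^p)$ is a condition. So $p$
is compatible with all members of $G$, and therefore $p\in G$.
\end{proof}

\subsection{Counting Cohen reals}

\begin{theorem}
\label{lower}
If $Y$ is an infinite thick set, then $\PF$ adds $|Y|$ Cohen reals.
\end{theorem}

\begin{proof}
Let $(s,\Phi)$ be a condition and $x\in\can$. By \ref{basic}(2), the function
$\one_{T_x\setminus s}$ is a weight. Adding it to $\Phi$ gives a stronger
condition, which forces $\dot{W}\cap T_x=s\cap T_x$. Hence $\dot{W}\cap T_x$
is forced to be finite. Let $\dot{c}$ be a name for the function on $Y$ given
by
\[\dot{c}(x)=|\dot{W}\cap T_x|\bmod 2.\]
We show that $\dot{c}$ is forced to be $\Fn(Y,2)$--generic over $\bV$.

Let $p=(s,\Phi)$ be a condition and let $D\subseteq\Fn(Y,2)$ be dense. Choose
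$\eta>0$ with $f[s]+\eta\leq1$ for all $f\in\Phi$, and let $h$ be the sum of
the members of $\Phi$. By \ref{thick}(2) there is a finite $b\subseteq Y$ such
that $\sum_{x\in Y\setminus b}h^\infty(x)<\eta$. Choose $\sigma\in D$ with
\[\sigma(x)=|s\cap T_x|\bmod2\qquad\mbox{for all }x\in b,\]
and let its domain be $a\cup b$, where $a\cap b=\emptyset$. Take $n$ above the
lengths of all members of $s$, and so large that the sequences $x\rest n$ (for
$x\in a\cup b$) are distinct and $\sum_{x\in a}h(x\rest n)<\eta$. Put
\[s'=s\cup\{x\rest n:x\in a\ \&\ |s\cap T_x|\not\equiv\sigma(x)\pmod 2\}.\]
Then $f[s']<1$ for all $f\in\Phi$, and $|s'\cap T_x|\equiv\sigma(x)\pmod 2$
for all $x\in a\cup b$. Therefore
\[\big(s',\ \Phi\cup\{\one_{T_x\setminus s'}:x\in a\cup b\}\big)\]
is a condition stronger than $p$, and it forces $\sigma\subseteq\dot{c}$.
\end{proof}

\begin{theorem}
\label{upper}
Assume that $\lambda$ is regular and uncountable, and that there is no thick
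set of size $\lambda$. Then no generic extension by $\PF$ contains an
$\Fn(\lambda,2)$--generic function over $\bV$.
\end{theorem}

\begin{proof}
Suppose that $p$ forces $\dot{c}:\lambda\longrightarrow2$ to be generic over
$\bV$. For $\xi<\lambda$ choose $p_\xi=(s_\xi,\Phi_\xi)\geq p$ and $i_\xi<2$
such that $p_\xi\forces\dot{c}(\xi)=i_\xi$. There are $s$ and a set
$B\subseteq\lambda$ of size $\lambda$ with $s_\xi=s$ for all $\xi\in B$. For
$\xi\in B$ define the weight
\[f_\xi=\sum_{h\in\Phi_\xi}\frac{h\cdot\one_{T\setminus s}}{1-h[s]}.\]
It has the following property:
\begin{enumerate}
\item[$(\boxplus)$] if $(s',\Phi')$ is a condition, $s\subseteq s'$ and
$f_\xi[s']<1$, then $(s',\Phi')$ is compatible with $p_\xi$.
\end{enumerate}
Indeed, for $h\in\Phi_\xi$ we then have $h[s'\setminus s]<1-h[s]$, so
$(s',\Phi'\cup\Phi_\xi)$ is a condition.

Apply \ref{average} to $\langle f_\xi:\xi\in B\rangle$ to get $f$,
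$A_k\subseteq B$ and $g_k$. All the $g_k$ vanish on $s$, so we may replace $f$
by $f\cdot\one_{T\setminus s}$. Then $q=(s,\Phi^p\cup\{f\})$ is a condition
stronger than $p$.

The sets $A_k$ are finite and pairwise disjoint. Hence the set of those
$\sigma\in\Fn(\lambda,2)$ which for some $k$ satisfy $\sigma(\xi)=1-i_\xi$ for
all $\xi\in A_k$ is dense. So there are $k<\omega$ and $q'=(s',\Phi')\geq q$
such that
\[q'\forces(\forall\xi\in A_k)(\dot{c}(\xi)\neq i_\xi).\]
But $g_k[s']\leq f[s']<1$, and $g_k[s']$ is a convex combination of the
numbers $f_\xi[s']$ for $\xi\in A_k$. Thus $f_\xi[s']<1$ for some $\xi\in
A_k$. By $(\boxplus)$ the conditions $q'$ and $p_\xi$ are compatible, a
contradiction.
\end{proof}

So for regular uncountable $\lambda$, the forcing notion $\PF$ adds $\lambda$
Cohen reals if and only if there is a thick set of size $\lambda$. We will use
the two theorems in the following form.

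\begin{corollary}
\label{exact}
Let $\kappa$ be an infinite cardinal. Assume that there is a homogeneous set
of size $\kappa$, and that no ccc extension contains a homogeneous set of size
$\kappa^+$. Then $\PF$ adds exactly $\kappa$ Cohen reals.
\end{corollary}

\begin{proof}
By \ref{thick}(1,3) there is a thick set of size $\kappa$ and none of size
$\kappa^+$. Apply \ref{lower} and \ref{upper}.
\end{proof}

\subsection{Examples}
The first example rests on the classical fact that uncountable chains of
Turing degrees have size $\aleph_1$.

\begin{example}
\label{turing}
There is a Borel hereditary family which satisfies the assumptions of
\ref{exact} for $\kappa=\aleph_1$.
\end{example}

\begin{proof}[Construction]
Let $\cF$ consist of the finite sets of pairwise Turing comparable reals. It
is Borel and hereditary. Every countable set of reals has a strict upper bound
in Turing reducibility, so there is a homogeneous set of size $\aleph_1$.

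Now work in any ccc extension. Let $H$ be an uncountable homogeneous set, and
let $H_0\subseteq H$ have size $\aleph_1$. A real computes only countably many
reals, so each member of $H$ is computable from some member of $H_0$. Hence
$|H|=\aleph_1$.
\end{proof}

Together with \ref{forcingbasic} and \ref{exact}, this answers the question
from the introduction.

\begin{conclusion}[ZFC]
\label{conclOne}
There is a Borel $\sigma$--centered forcing notion, defined without parameters
and generated by one real, which adds exactly $\aleph_1$ Cohen reals.
\end{conclusion}

For larger cardinals we need a way to express ``$|Y|\leq\aleph_\alpha$'' by
conditions on finite subsets of $Y$. The device below is standard; compare the
models built in \cite[\S1]{Sh:522}.

\begin{definition}
\label{system}
An {\em $\alpha$--system\/} on a set $Y$ assigns to each finite sequence
$\nu\in Y^{<\omega}$ a strict linear order $\prec_\nu$ on $Y$, an ordinal
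$\rho(\nu)\leq\alpha$ and a function $e_\nu:Y\longrightarrow\omega$. Writing
\[Y_\nu=\{z\in Y:(\forall i<\lh(\nu))(z\prec_{\nu\rest i}\nu(i))\},\]
we demand:
\begin{enumerate}
\item[(a)] if $\rho(\nu)>0$ and $y\in Y_\nu$, then $\rho(\nu\conc\langle
y\rangle)<\rho(\nu)$,
\item[(b)] if $\rho(\nu)=0$, then $e_\nu$ is one-to-one on $Y_\nu$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{systemsize}
A set $Y$ carries an $\alpha$--system if and only if $|Y|\leq\aleph_\alpha$.
\end{lemma}

\begin{proof}
Note that $Y_{\nu\conc\langle y\rangle}=\{z\in Y_\nu:z\prec_\nu y\}$ and
$Y_{\langle\rangle}=Y$.

Given an $\alpha$--system, we show $|Y_\nu|\leq\aleph_{\rho(\nu)}$ by
induction on $\rho(\nu)$. For $\rho(\nu)=0$ use (b). Let $\rho(\nu)>0$. By (a)
and the inductive hypothesis, each point of $(Y_\nu,\prec_\nu)$ has fewer than
$\aleph_{\rho(\nu)}$ predecessors. So any subset of $Y_\nu$ of size
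$\aleph_{\rho(\nu)}$ is cofinal, and $|Y_\nu|\leq\aleph_{\rho(\nu)}$.

Conversely, let $|Y|\leq\aleph_\alpha$ and proceed by induction on $\lh(\nu)$.
Let $\rho(\nu)$ be the least $\beta$ with $|Y_\nu|\leq\aleph_\beta$. Let
$\prec_\nu$ be a linear order on $Y$ which orders $Y_\nu$ in type $|Y_\nu|$.
Let $e_\nu$ be one-to-one on $Y_\nu$ if this set is countable, and arbitrary
otherwise. Then (a) and (b) hold.
\end{proof}

We use two known facts.
\begin{enumerate}
\item[(F1)] If $X$ is a subset of a Polish space and $|X|<\gp$, then every
subset of $X$ is a relative $G_\delta$ (see Fremlin \cite[\S23]{Fr84}).
Consequently, every function from $X$ to $\omega$ or to $\can$ extends to a
Borel function on the whole space.
\item[(F2)] If MA holds, $\con>\aleph_1$ and $\omega_1^\bL=\omega_1$, then
every set of at most $\aleph_1$ reals is coanalytic (Martin and Solovay
\cite{MS70}).
\end{enumerate}
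Recall also that MA implies $\gp=\con$.

\begin{example}
\label{alephalpha}
Assume $\gp>\aleph_\alpha$, where $\alpha\geq1$.
\begin{enumerate}
\item If $\alpha<\omega_1$, then some Borel hereditary family satisfies the
assumptions of \ref{exact} for $\kappa=\aleph_\alpha$.
\item If $\alpha<\omega_2$, MA holds and $\omega_1^\bL=\omega_1$, then some
coanalytic hereditary family satisfies them.
\end{enumerate}
\end{example}

\begin{proof}[Construction]
Fix a one-to-one function $\iota:\alpha+1\longrightarrow\can$, and let
\[I=\{\iota(\beta):\beta\leq\alpha\},\qquad
O=\{(\iota(\beta),\iota(\gamma)):\beta<\gamma\leq\alpha\}.\]
In case (1) these sets are countable, hence Borel. In case (2) they are
coanalytic by (F2).

Take $X\subseteq\can$ of size $\aleph_\alpha$ and an $\alpha$--system
$(\prec,\rho,e)$ on $X$. Apply (F1) to the finite powers of $X$. We obtain a
Borel relation $z\prec^*_\nu y$ and Borel functions $\rho^*(\nu)\in\can$ and
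$e^*_\nu(y)\in\omega$, defined for all $\nu\in(\can)^{<\omega}$ and
$y,z\in\can$, whose restrictions to $X$ are $\prec$, $\iota\circ\rho$ and $e$.

Call $Y\subseteq\can$ {\em correct\/} if $\rho^*$ maps $Y^{<\omega}$ into $I$
and the restrictions of $\prec^*$, $\iota^{-1}\circ\rho^*$ and $e^*$ to $Y$
form an $\alpha$--system. Each instance of these demands mentions only
finitely many points of $Y$. Thus $Y$ is correct if and only if all its finite
subsets are correct.

Let $\cF$ be the family of finite correct sets. It is hereditary. Correctness
of $\{x_0,\ldots,x_{n-1}\}$ is a countable conjunction of Borel statements and
of statements of the form ``if a Borel condition holds, then the value of a
Borel function lies in $I$ (or in $O$)''. So $\cF$ is Borel in case (1) and
coanalytic in case (2).

The set $X$ is homogeneous. In any ccc extension, a homogeneous set carries
the $\alpha$--system obtained by restricting $\prec^*$,
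$\iota^{-1}\circ\rho^*$ and $e^*$. By \ref{systemsize}, applied in that
extension, its size is at most $\aleph_\alpha$.
\end{proof}

By \ref{forcingbasic} and \ref{exact} again, we get the following.

\begin{conclusion}
\label{conclTwo}
\begin{enumerate}
\item If $1\leq\alpha<\omega_1$ and $\gp>\aleph_\alpha$, then some Borel
$\sigma$--centered forcing notion adds exactly $\aleph_\alpha$ Cohen reals.
\item Assume MA and $\omega_1^\bL=\omega_1$. If $1\leq\alpha<\omega_2$ and
$\con>\aleph_\alpha$, then some Souslin $\sigma$--centered forcing notion adds
exactly $\aleph_\alpha$ Cohen reals.
\end{enumerate}
In both cases the forcing notion is generated by one real.
\end{conclusion}

\section{In the Cohen model}

\subsection{From $\aleph_2$ to the continuum}
The next theorem applies to all Souslin ccc forcing notions. It parallels the
fact about $\aleph_2$--squares from \cite{Sh:522} mentioned in the
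introduction. The proof combines the usual isomorphism of names with
Shoenfield's absoluteness theorem.

\begin{theorem}
\label{cohenmodel}
Let $\bV_0$ satisfy CH and $\kappa=\kappa^{\aleph_0}\geq\aleph_2$. Let
$G:\kappa\longrightarrow2$ be $\Fn(\kappa,2)$--generic over $\bV_0$, and let
$\bV=\bV_0[G]$. In $\bV$, suppose that $\bP$ is a Souslin ccc forcing notion
and that $p\in\bP$ forces that $\aleph_2$ Cohen reals are added. Then $p$
forces that $\kappa=\con$ Cohen reals are added.
\end{theorem}

\begin{proof}
A {\em code\/} is a sequence $a=\langle(q_n,i_n):n<\omega\rangle$ such that
$\{q_n:n<\omega\}$ is predense in $\bP$, $i_n<2$, and $q_n,q_m$ are
incompatible whenever $i_n\neq i_m$. We regard codes as reals. A code $a$
determines a name $\dot{\tau}_a$ with $q_n\forces\dot{\tau}_a=i_n$. By the
ccc, every name for an element of $2$ is equivalent to one of this form.

Call a sequence of reals $\langle a_j:j\in J\rangle$ {\em free\/} if each
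$a_j$ is a code and $p$ forces that $\langle\dot{\tau}_{a_j}:j\in J\rangle$ is
$\Fn(J,2)$--generic over $\bV$. Restrictions of free sequences are free.
Since maximal antichains of $\Fn(J,2)$ are countable, a sequence is free as
soon as all its countable restrictions are.

\begin{claim}
\label{clpi}
There is a $\Pi^1_2$ formula $\psi$, with a real parameter, which in $\bV$
defines the free sequences indexed by $\omega$.
\end{claim}

\begin{proof}[Proof of the claim]
Incompatibility is analytic, so being a code is a conjunction of a
$\Sigma^1_1$ and a $\Pi^1_1$ statement. Let
$a_j=\langle(q^j_n,i^j_n):n<\omega\rangle$ be codes. Say that $q\in\bP$ {\em
allows\/} $t\in T$ if
\[(\exists q'\geq q)(\forall j<\lh(t))(\exists n<\omega)\big(q'\geq q^j_n\ \&\
i^j_n=t(j)\big).\]
This is a $\Sigma^1_1$ statement. It holds exactly when some extension of $q$
forces $t$ to be an initial segment of
$\langle\dot{\tau}_{a_j}:j<\omega\rangle$. The sequence of codes is free if
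and only if
\begin{enumerate}
\item[$(\circledast)$] for every $q\geq p$ there is $t\in T$ such that $q$
allows all extensions of $t$.
\end{enumerate}
Indeed, under $(\circledast)$ each $q\geq p$ allows a member of any given
dense subset of $T$. If $(\circledast)$ fails at $q$, then the sequences not
allowed by $q$ form a dense set, and $q$ forces that this set is not met.
Finally, $(\circledast)$ is $\Pi^1_2$.
\end{proof}

By assumption there is a free sequence $\langle a_\xi:\xi<\omega_2\rangle$. In
$\bV_0$ fix a sequence of nice names for these reals, with countable supports
$S_\xi\subseteq\kappa$. Enlarge each $S_\xi$ so that it includes
$\{\omega\cdot\xi+n:n<\omega\}$, as well as a fixed countable support of a
name for the parameter of $\psi$. By CH, $\aleph_2$ of the sets $S_\xi$ form a
$\Delta$--system with some root $R$. After discarding countably many of them,
we may assume that each $S_\xi\setminus R$ is infinite, and we fix in $\bV_0$
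enumerations of these sets in type $\omega$. Each of the remaining reals
$a_\xi$ is a Borel function, coded in $\bV_0$, of $G\rest R$ and of
$G\rest(S_\xi\setminus R)$ read along its enumeration. By CH again, one Borel
function serves for infinitely many $\xi$.

Let $\bW=\bV_0[G\rest R]$; it contains the parameter of $\psi$. We have found
a Borel function $\varphi$ coded in $\bW$, and a sequence
$\langle\pi_j:j<\omega\rangle\in\bV_0$ of one-to-one functions
$\pi_j:\omega\longrightarrow\kappa\setminus R$ with pairwise disjoint ranges,
such that $\langle\varphi(G\circ\pi_j):j<\omega\rangle$ is free. In $\bV_0$
extend it to a sequence $\langle\pi_j:j<\kappa\rangle$ of such functions,
still with pairwise disjoint ranges, and put $c_j=G\circ\pi_j$. It is enough
to show that $\langle\varphi(c_j):j<\kappa\rangle$ is free.

The sequence $\langle c_j:j<\omega\rangle$ is
$\Fn(\omega\times\omega,2)$--generic over $\bW$. By \ref{clpi} and
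Shoenfield's theorem, $\psi(\langle\varphi(c_j):j<\omega\rangle)$ holds in the
corresponding extension of $\bW$. So this is forced over $\bW$ by a finite
part $\sigma$ of the generic. Let the domain of $\sigma$ be included in
$m\times\omega$, where $m<\omega$.

Let $\langle j_n:n<\omega\rangle\in\bV_0$ be any one-to-one sequence of
ordinals below $\kappa$ with $j_n=n$ for $n<m$. Then $\langle
c_{j_n}:n<\omega\rangle$ is also generic over $\bW$, and it extends $\sigma$.
Hence $\psi(\langle\varphi(c_{j_n}):n<\omega\rangle)$ holds in $\bW[\langle
c_{j_n}:n<\omega\rangle]$, and by Shoenfield's theorem it holds in $\bV$.
Every countable subset of $\kappa$ in $\bV$ is included in the range of such a
sequence $\langle j_n:n<\omega\rangle$. So all countable restrictions of
$\langle\varphi(c_j):j<\kappa\rangle$ are free, as required.
\end{proof}

\subsection{Conclusions}

\begin{conclusion}
\label{independence}
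Assume $\bV=\bL$ and $2\leq\alpha<\omega_2$. There are two ccc extensions
satisfying $\con=\aleph_{\alpha+1}$ such that the statement
\begin{center}
``some Souslin ccc forcing notion adds exactly $\aleph_\alpha$ Cohen reals''
\end{center}
is true in the first and false in the second.
\end{conclusion}

\begin{proof}
For the first, force MA with $\con=\aleph_{\alpha+1}$ and use
\ref{conclTwo}(2). For the second, add $\aleph_{\alpha+1}$ Cohen reals and use
\ref{cohenmodel}.
\end{proof}

\section{Epilogue}
For squares in analytic sets there is a threshold. By \cite{Sh:522}, in a ccc
extension of $\bL$ every analytic subset of the plane containing an
$\aleph_{\omega_1}$--square contains a perfect square. Conclusion
\ref{conclTwo}(2) shows that $\aleph_{\omega_1}$ is not such a threshold for
the number of Cohen reals. We do not know whether there is one higher up.

\begin{problem}
In a ccc extension of $\bL$, can a Souslin ccc forcing notion add
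$\aleph_{\omega_2}$ Cohen reals without adding $\con$ of them?
\end{problem}

Our forcing notions are $\sigma$--centered, so they add no random reals, and
they say nothing about the parallel question for measure.

\begin{problem}
Assume $\con\geq\aleph_2$. Is there a Souslin ccc forcing notion which adds a
generic filter for the measure algebra of $2^{\omega_1}$, but none for the
measure algebra of $2^{\omega_2}$?
\end{problem}

\end{document}
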